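\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of explicit rates in the CLT]{A short proof of the explicit rates of approximation in the CLT for quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_N$ be the normalized sum of $N$ independent copies of a centered random vector $X\in\R^d$, $d\ge5$, with invertible covariance operator $\mathbb C$ of trace $\sigma^2$. Let $\mathbb Q$ be a symmetric isometry. G\"otze and Zaitsev [\emph{Ann. Probab.} \textbf{42} (2014) 354--397] approximated the distribution of $\mathbb Q[S_N-a]$ by a short Edgeworth expansion, with an error of the optimal order $\mathcal O(N^{-1})$ and the explicit factor $c_d\,\sigma^d(\det\mathbb C)^{-1/2}$. We give a short self-contained proof of their theorem, with $1+\|a/\sigma\|^2$ in place of their factor $1+\|a/\sigma\|^3$. It includes an elementary proof of the required case of the mean value estimate of G\"otze and Margulis.
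\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $X,X_1,X_2,\ldots$ be i.i.d.\ random vectors in the Euclidean space $\R^d$, $d<\infty$, with $\E X=0$ and $\sigma^2=\E\|X\|^2<\infty$. Suppose that $\mathbb C=\cov X$ is invertible, and let $G$ be a centered Gaussian vector with this covariance. For a symmetric operator $\mathbb Q$, put $\mathbb Q[x]=\langle\mathbb Qx,x\rangle$ and
\[
S_N=N^{-1/2}(X_1+\cdots+X_N),\qquad
\Delta_N=\sup_{x\in\R}\bigl|\P\{\mathbb Q[S_N]\le x\}-\P\{\mathbb Q[G]\le x\}\bigr|.
\]

\begin{theorem}[G\"otze and Zaitsev]\label{T1}
If $d\ge5$ and $\mathbb Q^2$ is the identity operator $\mathbb I_d$, then
\[
\Delta_N\le c_d\,\sigma^d(\det\mathbb C)^{-1/2}\,\E\|\mathbb C^{-1/2}X\|^4/N,
\]
where $c_d$ is determined by $d$.
\end{theorem}

This is a special case of Theorem 2.2 of G\"otze and Zaitsev (2014) [below GZ (2014)], the main result of that paper, which allows a shift and is stated in terms of truncated moments. Our purpose is to give a simpler proof of that result in full; see Theorem \ref{T2}.

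Esseen (1945) obtained the rate $\mathcal O(N^{-d/(d+1)})$ for ellipsoids. G\"otze (1979) brought Weyl's symmetrization into the problem. Bentkus and G\"otze (1997) [below BG (1997)] reached the order $N^{-1}$ for $d\ge9$ and for Hilbert spaces, and G\"otze and Zaitsev (2008) for $d\ge5$. As explained in GZ (2014), lattice distributions show that neither this order nor the condition $d\ge5$ can be improved. The companion lattice point problem for ellipsoids was solved by G\"otze (2004). Bounds which are uniform over all ellipsoids are in general of order $N^{-1/2}$ only; see Zhilova (2026).

The only earlier proof of the explicit bound that we know is that of GZ (2014). It takes its discretization and expansion lemmas from BG (1997), and it uses successive minima and reduced bases. Its decisive step is quoted from G\"otze and Margulis (2010): an estimate for averages of the $\alpha$-characteristic of a lattice under the action of $\mathrm{SL}(2,\R)$. The proof of that estimate, published in Buterus, G\"otze, Hille and Margulis (2022), compares a system of functional inequalities with spherical functions. It first gives a bound with a loss in the exponent, and then removes the loss by an induction over the ranks of sublattices.

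Our proof quotes none of these results. Beyond textbook analysis and probability, it needs only Esseen's smoothing inequality. It has three parts.

For small frequencies $t$ (Section \ref{s3}), we use that the Fourier transform of $\exp\{it\mathbb Q[x]\}$ has constant modulus. This familiar dispersive estimate reduces the problem to the ordinary expansion of the characteristic function of $S_N$. No summands have to be replaced by Gaussian ones.

For large $t$ (Section \ref{s5}), we bound the characteristic function of the quadratic form by an average of square roots of theta-series. One symmetrization and two applications of Minkowski's integral inequality suffice. Rademacher sums and binomial weights do not appear.

The main simplification is in the mean value estimate (Section \ref{s6}). For a single sublattice, the estimate follows from the Cauchy--Schwarz inequality in an exterior power. To treat all sublattices at once, we descend a dyadic tree and give each sublattice a weight which depends on its rank and grows with the depth. At each vertex at most $2d+1$ sublattices are nearly optimal. A sublattice which has only just become nearly optimal is still exponentially far from the optimum. The contributions of such sublattices are therefore summable, and the sharp exponent comes out in one step.

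Several ingredients are borrowed. The route through symmetrization, grouping of summands, theta-series and $\alpha$-characteristics is that of G\"otze (1979, 2004), BG (1997) and GZ (2014). The subdivision in Section \ref{s7} is a dyadic version of the one in GZ (2014). Submodularity of determinants, combined with weights whose logarithm is quadratic in the rank, is the method of Eskin, Margulis and Mozes (1998). The uniqueness of a nearly optimal sublattice of given rank is the argument behind the canonical filtration of Stuhler (1976) and Grayson (1984). G\"otze and Margulis already exploit the slower growth in ranks other than $d$. What we believe to be new in Section \ref{s6} is the growth of the weights and the decomposition according to the first vertex at which a sublattice is nearly optimal.

\section{Results}\label{s2}

All constants $c_0,c_1,\ldots$, and those implied by $\ll$, $\asymp$ and $\mathcal O$, depend only on $d$. For matrices, $\|\cdot\|$ is the operator norm. The Fourier transform of a measure is $\widehat\nu(\theta)=\int e^{i\langle\theta,x\rangle}\nu(dx)$, and the same convention applies to functions.

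As in GZ (2014), let
\[
X^\bullet=X\,\mathbf I\{\|\mathbb C^{-1/2}X\|\le\sqrt{dN}\},\qquad X_\bullet=X-X^\bullet,
\]
\[
\Lambda_4=\frac{\E\|\mathbb C^{-1/2}X^\bullet\|^4}{d^2N},\qquad
\Pi_s=\frac{N\,\E\|\mathbb C^{-1/2}X_\bullet\|^s}{(dN)^{s/2}},\quad s=2,3.
\]
Let $p$ be the density of $G$, and let $p'''(u)v^3$ be its third derivative at $u$ in the direction $v$. For $a\in\R^d$, the Edgeworth correction is
\begin{equation}\label{edge}
E_a(x)=-\frac1{6\sqrt N}\int_{\mathbb Q[u-a]\le x}\E\,p'''(u)X^3\,du .
\end{equation}
(The minus sign is missing from formulas (2.14)--(2.16) of GZ (2014). It is the sign dictated by their Fourier formula (2.13) and used in their proof.) Put
\[
\Delta_N^{(a)}=\sup_{x\in\R}\bigl|\P\{\mathbb Q[S_N-a]\le x\}-\P\{\mathbb Q[G-a]\le x\}-E_a(x)\bigr|.
\]
The quantities $E_a^\bullet$ and $\Delta_{N,\bullet}^{(a)}$ are obtained by writing $X^\bullet$ for $X$ in \eqref{edge}.

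\begin{theorem}\label{T2}
Suppose that $5\le d<\infty$ and $\mathbb Q^2=\mathbb I_d$, and put $D=\sigma^d(\det\mathbb C)^{-1/2}$. For all $N\ge1$ and $a\in\R^d$,
\begin{equation}\label{main1}
\Delta_{N,\bullet}^{(a)}\ll D\,(\Pi_2+\Lambda_4)\bigl(1+\|a/\sigma\|^2\bigr).
\end{equation}
If $\E\|X\|^3<\infty$, then also
\begin{equation}\label{main2}
\Delta_N^{(a)}\ll D\,(\Pi_3+\Lambda_4)\bigl(1+\|a/\sigma\|^2\bigr).
\end{equation}
\end{theorem}

Theorem 2.2 of GZ (2014) consists of the same two bounds with $\|a/\sigma\|^3$ in place of $\|a/\sigma\|^2$. It follows, since $1+x^2\le2(1+x^3)$ for $x\ge0$.

Theorem \ref{T1} follows as well. Indeed, $E_0=0$ because $p'''$ is odd, and
$\Pi_3+\Lambda_4\le\E\|\mathbb C^{-1/2}X\|^4/(d^2N)$. An arbitrary invertible symmetric $\mathbb Q$ is covered by applying the theorem to the vector $|\mathbb Q|^{1/2}X$ and the isometry $\mathbb Q|\mathbb Q|^{-1}$.

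Theorem \ref{T2} is proved in Sections \ref{s3} and \ref{s4}, except for Lemma \ref{large}, whose proof occupies Sections \ref{s5}--\ref{s7}.

\section{Auxiliary lemmas}\label{s3}

We first normalize the covariance. We have $\mathbb Q[\mathbb C^{1/2}x-a]=\sigma^2q(x)+\mathbb Q[a]$, where
\[
q(x)=\langle Ax,x\rangle+\langle\ell,x\rangle,\qquad
A=\sigma^{-2}\mathbb C^{1/2}\mathbb Q\mathbb C^{1/2},\qquad
\ell=-2\sigma^{-2}\mathbb C^{1/2}\mathbb Qa .
\]
Put $\lambda=1+\|\ell\|$. Then
\begin{equation}\label{norm}
\|A\|\le1,\qquad |\det A|^{-1/2}=D\ge1,\qquad \lambda\le1+2\|a/\sigma\|.
\end{equation}
From now on we write $X$ for $\mathbb C^{-1/2}X$ and work with $q$. Thus $\cov X=\mathbb I_d$, and $p$ is the standard normal density. The numbers $\Pi_s$ and $\Lambda_4$ are unchanged.

Let $\eps=\Pi_2+\Lambda_4$. The variable $R=\|X\|^2/d$ has mean $1$, and $\eps=\E R\min\{1,R/N\}$. Since $\E R\,\mathbf I\{R\ge1/2\}\ge1/2$, we have
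\begin{equation}\label{epsN}
1/(4N)\le\eps\le1 .
\end{equation}
The vector $\xi=X^\bullet/\sqrt N$ satisfies $\|\xi\|\le\sqrt d$, $N\E\|\xi\|^2\le d$ and
\begin{equation}\label{mom}
N\|\E\xi\|\ll\eps,\qquad \|N\E\xi\xi^T-\mathbb I_d\|\ll\eps,\qquad
N\E\|\xi\|^4\ll\eps,\qquad N\E\|\xi\|^3\ll\eps^{1/2}.
\end{equation}
The first bound uses $\E X^\bullet=-\E X_\bullet$, and the last one follows from the Cauchy--Schwarz inequality.

Let $\varphi$ be the characteristic function of $\xi$. Let $\mu$ be the distribution of the sum $\xi_1+\cdots+\xi_N$ of independent copies of $\xi$. Let $\gamma$ be the signed measure with density $p-\frac N6\E\,p'''\xi^3$. Then
\[
\widehat\mu=\varphi^N,\qquad
\widehat\gamma(\theta)=e^{-\langle\theta,\theta\rangle/2}\bigl(1+\kappa(\theta)\bigr),\qquad
\kappa(\theta)=\tfrac N6\,\E\bigl(i\langle\theta,\xi\rangle\bigr)^3 .
\]
These are entire functions of $\theta$, with $\langle\cdot,\cdot\rangle$ extended bilinearly to complex vectors. We have to compare
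\[
f(t)=\int e^{itq}\,d\mu\qquad\text{and}\qquad g(t)=\int e^{itq}\,d\gamma .
\]
In all the lemmas below we assume that $\eps\le\eps_0$, where $\eps_0\in(0,1)$ is sufficiently small in terms of $d$.

\begin{lemma}\label{disp}
For every Schwartz function $w$ on $\R^d$ and $t\ne0$,
\[
\Bigl|\int e^{itq(x)}w(x)\,dx\Bigr|\ll D|t|^{-d/2}\int|\widehat w(\theta)|\,d\theta .
\]
In particular, $|g(t)|\ll\min\{1,D|t|^{-d/2}\}$.
\end{lemma}

\begin{proof}
Let $s>0$. In an orthonormal eigenbasis of $A$, with eigenvalues $a_j$, the Fourier transform of $\exp\{itq(x)-s\|x\|^2\}$ is a product of one-dimensional Gaussian integrals. Their moduli are at most $(\pi/|s-ita_j|)^{1/2}\le(\pi/|ta_j|)^{1/2}$. Apply Parseval's identity and let $s\to0$. For the last assertion, note that $\int|\widehat\gamma|$ and the total variation of $\gamma$ are $\mathcal O(1)$, by \eqref{mom}.
\end{proof}

\begin{lemma}\label{strip}
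There is a $c_0\in(0,1)$ such that
\[
|\widehat\mu(\theta)-\widehat\gamma(\theta)|\ll\eps\,e^{-\|\theta\|^2/8}
\]
for all complex vectors $\theta$ with $\|\operatorname{Im}\theta\|\le\sqrt d$ and $1+\|\theta\|\le c_0\eps^{-1/2}$.
\end{lemma}

\begin{proof}
Put $r=1+\|\theta\|$. Since $|\operatorname{Im}\langle\theta,\xi\rangle|\le d$, Taylor's formula and \eqref{mom} give
\[
N(\varphi(\theta)-1)=-\langle\theta,\theta\rangle/2+\kappa(\theta)+\mathcal O(\eps r^4),\qquad |\kappa(\theta)|\ll\eps^{1/2}r^3 .
\]
Hence $|\varphi-1|\ll r^2/N\le4c_0^2$, by \eqref{epsN}. For small $c_0$ we may take logarithms, and
$|N\log\varphi-N(\varphi-1)|\ll r^4/N\ll\eps r^4$. Thus
\[
\widehat\mu(\theta)=e^{-\langle\theta,\theta\rangle/2}e^{\zeta},\qquad
\zeta=\kappa(\theta)+\mathcal O(\eps r^4),\qquad |\zeta|\ll\eps^{1/2}r^3\le c_0r^2 .
\]
Choose $c_0$ so small that $|\zeta|\le r^2/8\le(1+\|\theta\|^2)/4$. The inequality $|e^\zeta-1-\zeta|\le|\zeta|^2e^{|\zeta|}$ then gives
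$|e^\zeta-1-\kappa(\theta)|\ll\eps r^6e^{\|\theta\|^2/4}$. It remains to multiply by
$|e^{-\langle\theta,\theta\rangle/2}|\ll e^{-\|\theta\|^2/2}$.
\end{proof}

\begin{lemma}\label{small}
For all $t\ne0$,
\[
|f(t)-g(t)|\ll\eps\min\{\lambda|t|,\,D|t|^{-d/2}\}+(\eps\lambda^2)^5\bigl(|t|^5+|t|^{10}\bigr).
\]
\end{lemma}

\begin{proof}
Fix an even Schwartz function $\eta$ such that $\widehat\eta=1$ near the origin and $\widehat\eta(\theta)=0$ for $\|\theta\|\ge c_0/2$. Its integral is $1$, and all its moments of positive order vanish. Put
\[
\eta_\eps(x)=\eps^{-d/2}\eta(x/\sqrt\eps),\qquad \nu=\mu-\gamma,\qquad w=\nu*\eta_\eps,\qquad h=e^{itq}.
\]
Then
\begin{equation}\label{split}
f(t)-g(t)=\int hw\,dx+\int(h-h*\eta_\eps)\,d\nu .
\end{equation}

Consider the first integral. We have $\widehat w(\theta)=\widehat\nu(\theta)\widehat\eta(\sqrt\eps\,\theta)$. Lemma \ref{strip} applies on the polydisc of radius $1$ around any point $\theta$ of the support of $\widehat w$. By Cauchy's estimates, the derivatives of $\widehat w$ of order at most $d+3$ are $\mathcal O(\eps e^{-\|\theta\|^2/16})$. Consequently,
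\[
\int|\widehat w|\ll\eps\qquad\text{and}\qquad |w(x)|\ll\eps(1+\|x\|)^{-d-3}.
\]
Lemma \ref{disp} gives $|\int hw|\ll\eps D|t|^{-d/2}$. Since $\int w=\widehat\nu(0)=0$ and $|h(x)-1|\le\lambda|t|(1+\|x\|)^2$, we also have $|\int hw|\ll\eps\lambda|t|$.

Consider the second integral. As $q$ is quadratic, a partial derivative of $h$ of order $10$ is a sum of terms $(it)^jh$ times a product of $j$ first or second derivatives of $q$, with $5\le j\le10$. It is therefore
$\mathcal O\bigl((|t|^5+|t|^{10})\lambda^{10}(1+\|x\|)^{10}\bigr)$. In
$h*\eta_\eps(x)=\int h(x-\sqrt\eps\,u)\eta(u)\,du$, expand $h$ around $x$ to order $9$. The terms of orders $1,\ldots,9$ integrate to zero, so that
\[
|h(x)-h*\eta_\eps(x)|\ll\eps^5\lambda^{10}\bigl(|t|^5+|t|^{10}\bigr)(1+\|x\|)^{10}.
\]
Finally, $\int(1+\|x\|)^{10}\,d|\nu|\ll1$. For $\gamma$ this follows from \eqref{mom}. For $\mu$ it follows from $\int e^{\pm x_j}\,d\mu\ll1$, which is a consequence of Lemma \ref{strip} with $i\theta=\pm e_j$, where $e_j$ are the coordinate vectors.
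\end{proof}

\begin{lemma}\label{large}
There is a $c_1>0$ such that, for $T=c_1/\eps$ and $0<T_0\le T$,
\[
\int_{T_0}^T|f(t)|\,\frac{dt}t\ll D\bigl(T_0^{-d/2}+\eps\bigr).
\]
\end{lemma}

This lemma is proved at the end of Section \ref{s7}.

\section{Proof of Theorem \ref{T2}}\label{s4}

We use Esseen's smoothing inequality [Petrov (1975), Chapter V, Theorem 2]. Let $F$ be a distribution function, and let $H$ be a differentiable function of bounded variation with $H(-\infty)=0$ and $H(+\infty)=1$. If $f$ and $g$ are their Fourier--Stieltjes transforms, then, for every $T>0$,
\begin{equation}\label{esseen}
\sup|F-H|\ll\int_{-T}^T|f(t)-g(t)|\,\frac{dt}{|t|}+\frac{\sup|H'|}T .
\end{equation}

Take $F(x)=\mu\{q\le x\}$ and $H(x)=\gamma\{q\le x\}$. Truncation changes $S_N$ with probability at most $N\P\{\|X\|>\sqrt{dN}\}\le\Pi_2$. Hence
\[
\Delta_{N,\bullet}^{(a)}\le\eps+\sup|F-H| .
\]
Put $\omega=\eps\lambda^2$. By \eqref{norm}, the bound \eqref{main1} will follow from $\sup|F-H|\ll D\omega$. The total variation of $\gamma$ is $\mathcal O(1)$, so we may assume that $\omega\le\eps_0$. Then $\eps\le\eps_0$ too.

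Let $T=c_1/\eps$ and $T_0=\omega^{-2/5}$, so that $1\le T_0\le\eps^{-2/5}\le T$. By Lemma \ref{disp} and Fourier inversion, $H$ is differentiable and $\sup|H'|\le\int|g|\ll D$. The last term of \eqref{esseen} is thus $\mathcal O(D\eps)$. Lemma \ref{small} gives
\[
\int_0^{T_0}|f-g|\,\frac{dt}t\ll\eps(\lambda+D)+\omega^5T_0^{10}\ll D\omega .
\]
Since $d\ge5$, Lemmas \ref{disp} and \ref{large} give
\[
\int_{T_0}^T\bigl(|f|+|g|\bigr)\frac{dt}t\ll D\bigl(T_0^{-5/2}+\eps\bigr)\ll D\omega .
\]
The integrand in \eqref{esseen} is even, so \eqref{main1} is proved.

At most one of $X^\bullet$ and $X_\bullet$ is nonzero. Therefore
\[
\sup|E_a-E_a^\bullet|\le N^{-1/2}\int\E\,|p'''(u)X_\bullet^3|\,du\ll N^{-1/2}\E\|X_\bullet\|^3\ll\Pi_3 .
\]
As $\Pi_2\le\Pi_3$, the bound \eqref{main2} follows from \eqref{main1}. \qed

\section{From probability to lattices}\label{s5}

We group the summands into blocks. Put $M=\lceil\eps N\rceil$ and $n=\lfloor N/(3M)\rfloor$. By \eqref{epsN}, we have $\eps N\le M\le5\eps N$, and hence $n\asymp1/\eps$. With independent copies $\xi_j,\xi_j'$ of $\xi$, let
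\[
W=\eps^{-1/2}\sum_{j=1}^M(\xi_j-\xi_j'),\qquad
\psi(\theta)=\E e^{2\pi i\langle\theta,W\rangle}=\bigl|\varphi(2\pi\theta/\sqrt\eps)\bigr|^{2M}.
\]
It follows from \eqref{mom} that
\begin{equation}\label{block}
\cov W\ge2N\cov\xi\ge\mathbb I_d,\qquad
\E\|W\|^4\ll\eps^{-2}\bigl(M\E\|\xi\|^4+M^2(\E\|\xi\|^2)^2\bigr)\ll1 .
\end{equation}
For a number $y_0>0$, to be chosen in the next lemma, define
\begin{equation}\label{poisson}
\vartheta(u)=\sum_{m\in\Z^d}e^{-\pi\|m-u\|^2/y_0}
=y_0^{d/2}\sum_{k\in\Z^d}e^{-\pi y_0\|k\|^2}e^{2\pi i\langle k,u\rangle},\qquad u\in\R^d .
\end{equation}
The second equality is Poisson's summation formula.

\begin{lemma}\label{major}
There exist $y_0=4^{-j_0}\asymp\eps$, with $j_0$ a positive integer, and a random $d\times d$ matrix $Z$ with $\|Z\|\le c_2$ and $|\det Z|\ge1/2$, such that
\[
\psi(\theta)^{n/2}\le\E\,\vartheta(Z^T\theta)^{1/2}\qquad\text{for all }\theta\in\R^d .
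\]
\end{lemma}

\begin{proof}
Let $Z_0$ be the matrix whose columns are independent copies $W_1,\ldots,W_d$ of $W$. By \eqref{block} and Hadamard's inequality,
\[
\E(\det Z_0)^2=d!\,\det\cov W\ge1,\qquad \E(\det Z_0)^4\le(\E\|W\|^4)^d\ll1 .
\]
By the Paley--Zygmund inequality, $\P\{|\det Z_0|\ge1/2\}\ge2c_3$ for some $c_3>0$. By Markov's inequality, $\P\{\|Z_0\|>c_2\}\le c_3$ for some $c_2$. So the event $\{|\det Z_0|\ge1/2,\ \|Z_0\|\le c_2\}$ has probability at least $c_3$. Let $Z$ be distributed as $Z_0$ conditioned on this event.

Since $1-\cos2\pi x\ge8\dist(x,\Z)^2$, we have
\[
1-\psi(\theta)=\frac1d\,\E\sum_{j=1}^d\bigl(1-\cos2\pi\langle\theta,W_j\rangle\bigr)
\ge\frac{8c_3}d\,\E\dist(Z^T\theta,\Z^d)^2 .
\]
Let $y_0$ be the smallest integer power of $4$ with $\pi/y_0\le8c_3n/d$. Then $y_0\asymp\eps$, and $y_0<1$ if $\eps_0$ is small. Using $0\le\psi\le e^{\psi-1}$ and Jensen's inequality, we get
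\[
\psi(\theta)^{n/2}\le\E\exp\Bigl\{-\frac\pi{2y_0}\dist(Z^T\theta,\Z^d)^2\Bigr\}
\le\E\,\vartheta(Z^T\theta)^{1/2}. \qedhere
\]
\end{proof}

For $z=x+iy$ with $y>0$, define a linear map of $\R^{2d}=\R^d\times\R^d$ by
\begin{equation}\label{Pz}
P_z(u,v)=\bigl(y^{-1/2}(u-xv),\ y^{1/2}v\bigr).
\end{equation}
With an invertible $d\times d$ matrix $B$ we associate the lattice and the theta-series
\[
\Gamma_B=\Z^d\times B\Z^d,\qquad \Theta_B(z)=\sum_{v\in\Gamma_B}e^{-\pi\|P_zv\|^2}.
\]

\begin{lemma}\label{theta}
Let $c_1=\pi/c_2^2$ and $T=c_1/\eps$. There is a random matrix $B$ with $\|B\|\le1$ and $|\det B|^{-1/2}\ll D$ such that
\[
|f(Tx)|\le y_0^{d/4}\,\E\,\Theta_B(x+iy_0)^{1/2}\qquad\text{for all }x\in\R .
\]
\end{lemma}

\begin{proof}
Write $\xi_1+\cdots+\xi_N=U+V$, where $U$ is the sum of the first $nM$ terms. Then $V$ has at least $2nM$ terms. Let $U'$ be an independent copy of $U$, and put $Y=(U-U')/\sqrt\eps$, so that $\E e^{2\pi i\langle\theta,Y\rangle}=\psi(\theta)^n$. By the Cauchy--Schwarz inequality with respect to $V$,
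\begin{align*}
|f(t)|^2&\le\E\exp\bigl\{it\bigl(q(U+V)-q(U'+V)\bigr)\bigr\}\\
&=\E\exp\bigl\{it\bigl(q(U)-q(U')\bigr)+2it\langle A(U-U'),V\rangle\bigr\}\\
&\le\E\,\bigl|\varphi\bigl(2tA(U-U')\bigr)\bigr|^{2nM}=\E\,\psi(sAY)^n,\qquad s=\eps t/\pi .
\end{align*}

By Lemma \ref{major} and Minkowski's integral inequality in $L^2(\mathcal M)$, every finite positive measure $\mathcal M$ on $\R^d$ satisfies
\begin{equation}\label{mink}
\Bigl(\int\psi^n\,d\mathcal M\Bigr)^{1/2}\le\E_Z\Bigl(\int\vartheta(Z^T\theta)\,\mathcal M(d\theta)\Bigr)^{1/2}.
\end{equation}
Taking for $\mathcal M$ the distribution of $sAY$ and using the second series in \eqref{poisson}, we obtain
\[
|f(t)|\le\E_Z\Bigl(y_0^{d/2}\sum_{k\in\Z^d}e^{-\pi y_0\|k\|^2}\psi(sAZk)^n\Bigr)^{1/2}.
\]
For fixed $Z$, the sum is again the integral of $\psi^n$ against a finite positive measure. Apply \eqref{mink} once more, with an independent copy $Z'$ of $Z$, and use the first series in \eqref{poisson}:
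\[
|f(t)|\le y_0^{d/4}\,\E\Bigl(\sum_{m,k\in\Z^d}\exp\bigl\{-\pi\|m-sZ'^TAZk\|^2/y_0-\pi y_0\|k\|^2\bigr\}\Bigr)^{1/2}.
\]
The matrix $B=c_2^{-2}Z'^TAZ$ has the required norm and determinant, by \eqref{norm}. For $t=Tx$ we have $sZ'^TAZ=xB$. Since $\|k\|\ge\|Bk\|$, the last sum is at most $\Theta_B(x+iy_0)$.
\end{proof}

\section{Some facts about lattices}\label{s6}

In this section $\Gamma$ is an arbitrary lattice of full rank in $\R^{2d}$, and no constant depends on it. By a \emph{sublattice} we mean the intersection of $\Gamma$ with a linear subspace. Let $L\vee L'$ be the smallest sublattice containing $L$ and $L'$.

If a sublattice $L$ has basis $v_1,\ldots,v_r$ and $P$ is an invertible linear map, put
\[
\det(PL)=\|Pv_1\wedge\cdots\wedge Pv_r\|.
\]
This is the $r$-dimensional volume of a fundamental domain of $PL$; it equals $1$ for $r=0$. Observe that if $\|Pv\|\ll\|P'v\|$ for all $v$, then $\det(PL)\ll\det(P'L)$. With $P_z$ from \eqref{Pz}, write
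\[
|L|_z=\det(P_zL),\qquad \alpha(z)=\max_L|L|_z^{-1}.
\]
Thus $\alpha(z)$ is the $\alpha$-characteristic of $P_z\Gamma$. The maximum is attained in each rank $r$, since the products $v_1\wedge\cdots\wedge v_r$ are nonzero points of a lattice in $\bigwedge^r\R^{2d}$.

Both parts of the first lemma are well known; cf.\ Schmidt (1968) and Eskin, Margulis and Mozes (1998).

\begin{lemma}\label{basic}
For all $z$ and all sublattices $L,L'$,
\begin{gather}
|L\cap L'|_z\,|L\vee L'|_z\le|L|_z\,|L'|_z,\label{submod}\\
\sum_{v\in\Gamma}e^{-\pi\|P_zv\|^2}\ll\alpha(z).\label{count}
\end{gather}
\end{lemma}

\begin{proof}
Replacing $\Gamma$ by $P_z\Gamma$, we may assume that $P_z$ is the identity and omit $z$.

Extend a basis of $L\cap L'$ to a basis of $L$ and to a basis of $L'$. Project the two groups of added vectors onto the orthogonal complement of $L\cap L'$, and let $\omega,\omega'$ be the exterior products of the projections. Then $|L|=|L\cap L'|\,\|\omega\|$ and $|L'|=|L\cap L'|\,\|\omega'\|$. The union of the two bases is a basis of a subgroup of finite index in $L\vee L'$. Hence $|L\vee L'|\le|L\cap L'|\,\|\omega\wedge\omega'\|\le|L\cap L'|\,\|\omega\|\,\|\omega'\|$, which gives \eqref{submod}.

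For $R\ge1$, let $L$ be the smallest sublattice containing all $v\in\Gamma$ with $\|v\|\le R$, and let $r$ be its rank. It contains $r$ independent vectors of norm at most $R$, so each point of its linear span lies within distance $rR$ of $L$. The Voronoi cells of $L$ in this span have volume $|L|$. Those centered at points with $\|v\|\le R$ lie in the ball of radius $(r+1)R$. The number of such points is therefore $\ll R^r/|L|\le R^{2d}\alpha$. Multiplying by $e^{-\pi(R-1)^2}$ and summing over $R=1,2,\ldots$ gives \eqref{count}.
\end{proof}

The next lemma describes the dependence of $|L|_z$ on $z$. Part (c) is a form of the classical convexity of $\log|L|_z$ along hyperbolic geodesics.

\begin{lemma}\label{geom}
Let $L$ be a sublattice of rank $r$, and put $\varkappa=d-|r-d|$. Then:
\begin{itemize}
\item[(a)] $|L|_{x+iy}\asymp|L|_{x'+iy}$, if $|x-x'|\le y$;
\item[(b)] $|L|_{x+iy}\ge(y/y')^{\varkappa/2}\,|L|_{x+iy'}$, if $y\le y'$;
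\item[(c)] $|L|_{x+iy}\,|L|_{x'+iy}\gg|L|_{x+i\delta}^2$, if $\delta=|x-x'|\ge y$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), the norms $\|P_{x+iy}\,\cdot\|$ and $\|P_{x'+iy}\,\cdot\|$ differ by a factor of at most $2$.

Let $\mathbb D_s(u,v)=(su,s^{-1}v)$. In case (b), $P_{x+iy}=\mathbb D_sP_{x+iy'}$ with $s=(y'/y)^{1/2}\ge1$. On $\bigwedge^r\R^{2d}$ the map $\mathbb D_s$ is diagonal, and its eigenvalues are products of $r$ diagonal entries of $\mathbb D_s$. The least of them is $s^{-\varkappa}$.

In case (c), put $s=(\delta/y)^{1/2}$ and
\[
u_1=u-xv,\qquad u_2=u-x'v,\qquad K(u,v)=\delta^{-1/2}(u_1,u_2).
\]
Since $\|u_1-u_2\|=\delta\|v\|$ and $y\le\delta$, we have
\begin{align*}
\|\mathbb D_sK(u,v)\|^2&=\|u_1\|^2/y+y\|u_2\|^2/\delta^2\le3\|P_{x+iy}(u,v)\|^2,\\
\|\mathbb D_s^{-1}K(u,v)\|^2&=\|u_2\|^2/y+y\|u_1\|^2/\delta^2\le3\|P_{x'+iy}(u,v)\|^2,\\
\|P_{x+i\delta}(u,v)\|^2&=\bigl(\|u_1\|^2+\|u_1-u_2\|^2\bigr)/\delta\le3\|K(u,v)\|^2 .
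\end{align*}
Let $\omega$ be the exterior product of a basis of $KL$. As $\mathbb D_s$ is symmetric on $\bigwedge^r\R^{2d}$,
\[
|L|_{x+i\delta}^2\ll\|\omega\|^2=\langle\mathbb D_s\omega,\mathbb D_s^{-1}\omega\rangle
\le\|\mathbb D_s\omega\|\,\|\mathbb D_s^{-1}\omega\|\ll|L|_{x+iy}\,|L|_{x'+iy}. \qedhere
\]
\end{proof}

To an interval $I$ with left endpoint $x_I$ and length $|I|$ we attach the point $z_I=x_I+i|I|$. For a sublattice $L$ of rank $r$, put
\[
\chi(L)=\frac{(r-d)^2}{8d^2}\in[0,1/8].
\]

\begin{lemma}\label{one}
Let $d\ge5$, and let an interval $I$ be divided into $R$ equal intervals $J$. For every sublattice $L$,
\[
\sum_J|L|_{z_J}^{-1/2}\ll R^{\,d/4-\chi(L)}\,|L|_{z_I}^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $\beta=d/4-\chi(L)$. Then $\beta\ge9/8$, and $\beta\ge\varkappa/4$ because $\chi(L)\le|r-d|/4$.

Choose $J_*$ for which $|L|_{z_J}$ is least. If $J\ne J_*$, then $|x_J-x_{J_*}|=l|J|$ for an integer $l$ with $1\le l<R$. By the choice of $J_*$ and Lemma \ref{geom}(c),
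\[
|L|_{z_J}\ge\bigl(|L|_{z_J}|L|_{z_{J_*}}\bigr)^{1/2}\gg|L|_{x_J+il|J|}.
\]
For $J=J_*$ this holds trivially with $l=1$. Parts (b) and (a) of the same lemma give
\[
|L|_{x_J+il|J|}\ge(l/R)^{\varkappa/2}\,|L|_{x_J+i|I|}\gg(l/R)^{2\beta}\,|L|_{z_I}.
\]
Each value of $l$ occurs at most three times. So the sum in question is
$\ll R^\beta|L|_{z_I}^{-1/2}\sum_{l\ge1}l^{-9/8}$.
\end{proof}

We now pass from one sublattice to the maximum over all of them. The result takes the place of the G\"otze--Margulis estimate, Lemma 8.2 in GZ (2014).

\begin{lemma}\label{mean}
Let $d\ge5$, let $I_0$ be an interval, and let $y=2^{-n}|I_0|$ for an integer $n\ge0$. Then
\[
y^{d/4}\int_{I_0}\alpha(x+iy)^{1/2}\,dx\ll y\,|I_0|^{d/4}\,\alpha(z_{I_0})^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal D_j$ be the partition of $I_0$ into $2^j$ equal intervals. For $I\in\mathcal D_j$, define
\[
w_I(L)=2^{(j+1)\chi(L)}\,|L|_{z_I}^{-1/2},\qquad w_I^*=\max_Lw_I(L),\qquad
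\Sigma_j=2^{-jd/4}\sum_{I\in\mathcal D_j}w_I^* .
\]
We have $\alpha(z_I)^{1/2}\le w_I^*$ and $\Sigma_0\ll\alpha(z_{I_0})^{1/2}$. By Lemma \ref{geom}(a), the integral in the statement is $\ll y\sum_{J\in\mathcal D_n}w_J^*=y\,2^{nd/4}\Sigma_n$. It therefore suffices to prove that $\Sigma_n\ll\Sigma_0$ for all $n$.

Put $b=2^{-1/(8d^2)}<1$. Call $L$ a \emph{leader} at $I\in\mathcal D_j$ if
\[
w_I(L)>b^{\,j+1}w_I^* .
\]
There is at most one leader of each rank at $I$. Indeed, let $L\ne L'$ both have rank $r$. Then $L\cap L'$ and $L\vee L'$ have ranks $r-s$ and $r+s$ for some $s\ge1$, and
\[
\chi(L\cap L')+\chi(L\vee L')=\chi(L)+\chi(L')+2s^2/(8d^2).
\]
By \eqref{submod},
\[
(w_I^*)^2\ge w_I(L\cap L')\,w_I(L\vee L')\ge b^{-2(j+1)}\,w_I(L)\,w_I(L'),
\]
so $L$ and $L'$ are not both leaders. Thus $I$ has at most $2d+1$ leaders.

A leader at $I\in\mathcal D_j$ is \emph{new} if $j=0$, or if it is not a leader at the interval $I'\in\mathcal D_{j-1}$ containing $I$. In the second case Lemma \ref{geom}(a),(b) gives
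\begin{equation}\label{new}
w_I(L)\ll w_{I'}(L)\le b^{\,j}w_{I'}^* .
\end{equation}

Let $J\in\mathcal D_n$. A sublattice at which $w_J^*$ is attained is a leader at $J$. It is new at the largest dyadic interval $I\supset J$ at which it is a leader. Hence
\[
w_J^*\le\sum_{j=0}^n\ \sum_{I\in\mathcal D_j,\ I\supset J}\ \sum_{L\text{ new at }I}w_J(L).
\]
For any $I\in\mathcal D_j$ and any $L$, Lemma \ref{one} with $R=2^{n-j}$ says that
\[
\sum_{J\in\mathcal D_n,\ J\subset I}w_J(L)\ll2^{(n-j)d/4}\,w_I(L).
\]
We sum over $J$ and then use \eqref{new}. Since each $I'$ has two halves, each with at most $2d+1$ leaders, we obtain
\[
\Sigma_n\ll\sum_{j=0}^n2^{-jd/4}\sum_{I\in\mathcal D_j}\ \sum_{L\text{ new at }I}w_I(L)
\ll\Sigma_0+\sum_{j=1}^nb^{\,j}\,\Sigma_{j-1}.
\]
Denote the last expression by $\Sigma_n'$, so that $\Sigma_n\le c_4\Sigma_n'$ for all $n$. Then
\[
\Sigma_{n+1}'=\Sigma_n'+b^{\,n+1}\Sigma_n\le(1+c_4b^{\,n+1})\,\Sigma_n',\qquad \Sigma_0'=\Sigma_0 .
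\]
The product $\prod_{j\ge1}(1+c_4b^{\,j})$ converges, and so $\Sigma_n\ll\Sigma_0$.
\end{proof}

\section{From lattices to probability}\label{s7}

To apply Lemma \ref{mean} to the lattices $\Gamma_B$, we need a pointwise bound for $\alpha$.

\begin{lemma}\label{point}
Let $\Gamma=\Gamma_B$, where $B$ is invertible and $\|B\|\le1$. For $z=x+iy$ and $\rho=|z|/\sqrt y$,
\[
\alpha(z)\le|\det B|^{-1}\max\{\rho,\rho^{-1}\}^d .
\]
\end{lemma}

\begin{proof}
Expanding the squares shows that
\[
\|P_z(u,v)\|^2=\rho^{-2}\|u\|^2+\rho^2\bigl\|v-x|z|^{-2}u\bigr\|^2 .
\]
So $|L|_z$ may be computed with the triangular map $(u,v)\mapsto\bigl(\rho^{-1}u,\ \rho(v-x|z|^{-2}u)\bigr)$ in place of $P_z$.

Choose a basis $(m_j,Bk_j)$, $1\le j\le r$, of $L$ whose first $s$ members form a basis of $L\cap(\{0\}\times\R^d)$. Then $k_1,\ldots,k_s$ are linearly independent, and so are $m_{s+1},\ldots,m_r$. In particular, $s$ and $r-s$ lie between $0$ and $d$. In the exterior product of the images of the basis vectors, keep only the orthogonal component with $r-s$ factors from the first copy of $\R^d$. This gives
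\[
|L|_z\ge\rho^{\,s}\|Bk_1\wedge\cdots\wedge Bk_s\|\cdot\rho^{-(r-s)}\|m_{s+1}\wedge\cdots\wedge m_r\|.
\]
A nonzero exterior product of integer vectors has norm at least $1$. The product of any $s$ singular values of $B$ is at least $|\det B|$, because $\|B\|\le1$. Hence $|L|_z\ge|\det B|\min\{\rho,\rho^{-1}\}^d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{large}]
Take $c_1$ and $B$ from Lemma \ref{theta}, and recall that $y_0=4^{-j_0}\asymp\eps\asymp1/T$. Fix a value of $B$, let $\Gamma=\Gamma_B$, and put
\[
\Phi(x)=y_0^{d/4}\,\alpha(x+iy_0)^{1/2}.
\]
By Lemma \ref{theta}, inequality \eqref{count} and Fubini's theorem, it is enough to prove that
\begin{equation}\label{goal}
\int_{T_0/T}^1\Phi(x)\,\frac{dx}x\ll D\bigl(T_0^{-d/2}+\eps\bigr).
\end{equation}

Let $0<x\le\sqrt{y_0}$. At $z=x+iy_0$ we have $x/\sqrt{y_0}\le\rho\le\sqrt2$, so Lemma \ref{point} yields $\Phi(x)\ll D(y_0/x)^{d/2}$. These $x$ contribute at most $\mathcal O\bigl(D(y_0T/T_0)^{d/2}\bigr)=\mathcal O(DT_0^{-d/2})$ to \eqref{goal}.

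The range $\sqrt{y_0}\le x\le1$ is the union of the intervals $[\delta,2\delta]$ with $\delta=2^{-j}$, $1\le j\le j_0$. Divide $[\delta,2\delta]$ into $1/\delta$ intervals $I$ of length $\delta^2$. At each point $z_I$ we have $1\le\rho^2\le5$, so that $\alpha(z_I)^{1/2}\ll D$ by Lemma \ref{point}. Since $|I|/y_0=4^{j_0-j}$, Lemma \ref{mean} applies and gives $\int_I\Phi\,dx\ll Dy_0\delta^{d/2}$. Therefore
\[
\int_\delta^{2\delta}\Phi(x)\,\frac{dx}x\ll D\,y_0\,\delta^{d/2-2}.
\]
As $d\ge5$, the sum of these bounds over $\delta=2^{-j}$ is $\mathcal O(Dy_0)=\mathcal O(D\eps)$. This proves \eqref{goal}, and completes the proof of Lemma \ref{large} and of Theorem \ref{T2}.
\end{proof}

\end{document}
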